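# The oracle complexity of convex optimization under arbitrary generalized smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function is $\ell$-smooth if $\|\nabla^2f\|\le\ell(\|\nabla f\|)$. For every continuous, positive, nondecreasing $\ell$, we determine the first-order oracle complexity of convex $\ell$-smooth minimization up to absolute constants, as a function of the initial distance, the initial gap and the accuracy. For $\ell(s)=L_0+L_1s^\alpha$ this gives tight rates for every $\alpha>0$, with phase transitions at $\alpha=1$ and $\alpha=2$. The optimal method applies a trust-region rule to its momentum and needs no line search.

## 1. The problem and previous results

Fix a continuous nondecreasing $\ell:[0,\infty)\to(0,\infty)$. Consider convex $C^2$ functions $f:\mathbb R^d\to\mathbb R$ with a minimizer $x^*$ and minimum $f^*$ such that
$$\|\nabla^2f(x)\|\le\ell(\|\nabla f(x)\|),\qquad \|x^*\|\le R,\qquad f(0)-f^*\le\Delta,\qquad\|\nabla f(0)\|\le\Gamma .$$
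We allow $\Delta=\infty$ and $\Gamma=\infty$. An oracle call returns $(f(x),\nabla f(x))$. Let $\operatorname{Comp}(R,\Delta,\Gamma,\varepsilon)$ be the least number of calls that suffices, in every dimension, for a randomized algorithm to find $x$ with $f(x)-f^*\le\varepsilon$ with probability at least $2/3$ on every such $f$.

The affine case $\ell(s)=L_0+L_1s$ was introduced by Zhang et al. [1], the power case by Chen et al. [2], and the general case by Li et al. [3]. Write $Q=\sqrt{\ell(0)R^2/\varepsilon}$.

**Affine $\ell$.** Vankov et al. [4] need $O(Q+\lceil(L_1R)^{2/3}\rceil\log(\Delta/\varepsilon))$ exact line searches. The best results are due to Rudomanov, Fomin, Gasnikov and Stonyakin [5]:

- For $\Delta=\infty$, they prove $\Omega(Q+L_1R)$ and $O(Q+(1+L_1R)\log(2+L_1R))$.
- For $\Delta=4\varepsilon$, they obtain $Q+(L_1R)^{2/3}$ up to logarithmic factors.
- For general $\Delta$, they prove the upper bound $Q+(L_1R\log(\Delta/\varepsilon))^{2/3}$ times a logarithmic factor, without a matching lower bound.

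A sequel [6] announces constant-factor bounds for stochastic oracles with affine $\ell$. We therefore do not claim the affine case with $\Delta=\infty$ as new.

**Power $\ell$.** For $\alpha<1$, Diouane, Habiboullah, Khouna and Orban [7] prove that trust-region methods need $O(L_0R^2/\varepsilon+L_1R^{2-\alpha}\varepsilon^{\alpha-1})$ successful iterations, where $R$ is a sublevel-set radius. They ask whether their convex and strongly convex bounds are optimal, and what happens for $\alpha>1$.

**General $\ell$.** Improving on [3], Tyurin [8] obtains $O(Q)+T$, with $T$ independent of $\varepsilon$. This is optimal as $\varepsilon\to0$. The whole effect of the growth of $\ell$ lies in $T$, whose optimal size was not known.

## 2. Results

Define
$$r(s)=\frac s{\ell(s)},\qquad \rho(s)=\int_0^s\frac{du}{\ell(u)},\qquad \vartheta(s)=\int_0^s r(u)\,du,\qquad D(s,n)=n^{3/2}\max_{s\le u\le\sqrt n\,s}r(u).$$

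A *profile* $\pi$ is a finite list of *blocks* $(s_j,n_j)_{j=1}^J$, with integers $n_j\ge1$ and positive scales satisfying $s_{j+1}\le s_j/2$. Its size is $|\pi|=\sum_jn_j$. With $D_j=D(s_j,n_j)$, put
$$\mathsf R(\pi)^2=\sum_jD_j^2+|\pi|\,\rho(s_1)^2,\qquad \mathsf V(\pi)=\sum_js_jD_j+\sqrt{|\pi|}\,\vartheta(s_1),$$
$$\mathcal N(R,\Delta,\Gamma,\varepsilon)=\max\{|\pi|:\ \mathsf R(\pi)\le R,\ \ \mathsf V(\pi)\le\Delta,\ \ s_1\le\Gamma,\ \ s_J\ge\varepsilon/R\}.$$
This maximum is finite, and we set it to $0$ if no profile qualifies.

Informally, a block is a stretch of slope $s_j$ that hides $n_j$ directions. It takes length $D_j$ and height $s_jD_j$. The terms with $\rho$ and $\vartheta$ are the length and height needed for the gradient to decay to zero in $|\pi|$ dimensions.

**Theorem 1.** There are absolute constants $c,C>0$ such that, for every $\ell$, $R$, $\Gamma$ and $\Delta\ge4\varepsilon$,
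$$c\,\mathcal N(R,\Delta,\Gamma/C,\varepsilon)\ \le\ 1+\operatorname{Comp}(R,\Delta,\Gamma,\varepsilon)\ \le\ C\bigl(1+\mathcal N(R,\Delta,C\Gamma,\varepsilon)\bigr).$$
In particular, for $\Gamma=\infty$, the quantities $1+\operatorname{Comp}$ and $1+\mathcal N$ agree up to absolute constants.

The algorithm draws at most one random number. It is deterministic if $\Delta=\infty$. It can also be made deterministic, at the cost of a factor $O(1+\kappa^2)$, if $\vartheta(s)\le\kappa\max_{u\le s}u\,r(u)$ for all $s$.

**Corollary 2.** Let $\ell(s)=L_0+L_1s^\alpha$ with $L_0,L_1,\alpha>0$, and let $\Gamma=\infty$, $\Delta\ge4\varepsilon$, $Q\ge1$. Put
$$s_*=\Bigl(\frac{L_0}{L_1}\Bigr)^{1/\alpha},\quad \bar R=\frac{L_0R}{s_*},\quad\bar\Delta=\frac{L_0\Delta}{s_*^2},\quad Y=\Bigl(\bar R\log\Bigl(2+\frac{\min\{\Delta,s_*R\}}\varepsilon\Bigr)\Bigr)^{2/3}.$$
Then $1+\operatorname{Comp}\asymp Q+X$, with constants depending only on $\alpha$, where $X$ is as follows.

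| Range | $X$ |
|---|---|
| $0<\alpha<1$ | $\bigl(L_1R^{2-\alpha}\varepsilon^{\alpha-1}\bigr)^{2/(4-\alpha)}$ |
| $\alpha=1$ | $\min\{L_1R,\ (L_1R\log(\Delta/\varepsilon))^{2/3}\}$ |
| $1<\alpha<2$ | $Y+\min\{\bar R^2,\ (L_1R^{2-\alpha}\Delta^{\alpha-1})^{2/3}\}$ |
| $\alpha=2$ | $Y+\min\{\bar R^2,\ (L_1\Delta)^{6/7}\}$ |
| $\alpha>2$ | $Y+\min\{\bar R^2,\ \bar\Delta^2\}$ |

For $\alpha\ne2$, a deterministic method attains these rates.

To our knowledge, these are the first matching bounds that capture the growth of a non-affine $\ell$. In the affine case they remove the logarithmic loss in the gap-dependent bound of [5] and supply the missing lower bound for every $\Delta$. For $\alpha<1$, the power of $\varepsilon$ is the one attained by accelerated rescaled gradient descent under different assumptions [9].

The results also answer the optimality question of [7]: neither bound there is optimal in the oracle model. For convex $f$, see the table. For $\mu_f$-strongly convex $f$ and $0<\alpha\le1$, restart with gap $\delta$, accuracy $\delta/4$ and $R^2=2\delta/\mu_f$. Summing over $\delta=\Delta,\Delta/4,\dots$ gives
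$$O\Bigl(\sqrt{L_0/\mu_f}\,\log(\Delta/\varepsilon)+\bigl(L_1\mu_f^{\alpha/2-1}\Delta^{\alpha/2}\bigr)^{2/(4-\alpha)}\Bigr).$$
We do not prove a matching strongly convex lower bound. Also, unlike the method of [7], ours uses the problem parameters.

## 3. Preliminaries

In Sections 3–5, constants are absolute unless stated otherwise. For $A\ge1$, replacing $s$ by $As$ multiplies $r$, $\rho$ and $D$ by at most $A$, and $\vartheta$ by at most $A^2$. Moreover,
$$A^{3/2}D(s,n)\le D(s,An)\le A^2D(s,n).$$
If $s_{j+1}\le s_j/2$, integrating over the intervals $[s_j/2,s_j]$ gives
$$\sum_jr(s_j)\le2\rho(s_1),\qquad\sum_js_jr(s_j)\le3\vartheta(s_1).\tag{1}$$
Write $m_y(x)=f(y)+\langle\nabla f(y),x-y\rangle$.

**Lemma 3.**

(a) If $\|x-x^*\|\le\rho(s)$, then $f(x)-f^*\le\vartheta(s)$.

(b) If $\|\nabla f(x)\|\le u/2$, $m\le f$ is affine, and $0\le b\le u/2$, then
$$\ell(u)\,(f(x)-m(x))\ge b\,\|\nabla f(x)-\nabla m\|-b^2/2 .$$

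*Proof.* By the Hessian bound, $\rho(\|\nabla f(\cdot)\|)$ is 1-Lipschitz. Hence in (a), $f(x)-f^*\le\int_0^{\rho(s)}\rho^{-1}(\tau)\,d\tau=\vartheta(s)$.

For (b), let $L=\ell(u)$. Since $\rho(u)-\rho(u/2)\ge u/(2L)$, the Hessian has norm at most $L$ within distance $u/(2L)$ of $x$. Take a steepest-descent step of length $b/L$ on the nonnegative function $f-m$. ∎

**Lemma 4.** For every $A\ge1$ there is $C_A$, depending only on $A$, such that
$$\mathcal N(AR,A\Delta,\Gamma,\varepsilon)\le C_A\bigl(1+\mathcal N(R,\Delta,A\Gamma,\varepsilon)\bigr).$$

*Proof.* Take a profile of size $N$ for the left side and multiply its scales by $A$. The scales now lie in $[\varepsilon/R,A\Gamma]$, with $\mathsf R\le A^2R$ and $\mathsf V\le A^3\Delta$. Let $k=\lceil16A^6\rceil$.

Suppose that the blocks with $n_j\ge k$ carry half of $N$. Keep only these, with sizes $\lfloor n_j/k\rfloor$. The total size is at least $N/(4k)$, and $\mathsf R$ and $\mathsf V$ shrink by a factor of at least $\sqrt k$.

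Otherwise $J\ge N/(2k)$. Keep $N'=\lfloor J/k\rfloor\le N/k$ blocks, each with size $1$. If $N'=0$, then $N\le2k^2$. If not, (1) gives $\mathsf R^2\le5N'\rho(s_1)^2\le R^2$ and $\mathsf V\le4\sqrt{N'}\vartheta(s_1)\le\Delta$. ∎

## 4. The upper bound

Ordinary acceleration may visit points where the gradient is large and $\ell$ gives no useful control. The iteration below keeps the gradient at all accepted points below a chosen cap. It uses an aggregated minorant and null steps, as in bundle methods [10].

### 4.1 A trust-region rule for the momentum

A *run* has parameters $u>0$ and $M\ge2$. Put
$$L=\ell(u),\qquad G=\frac u8,\qquad t=\frac{256M^2}L,\qquad\eta=\frac{G^2}{32M},\qquad\xi=\frac G{150M}.$$
The state consists of a point $x$, an affine function $m\le f$, and a momentum $\mu\in(0,M]$. Write
$$g=\nabla f(x),\quad p=\nabla m,\quad a=\langle g-p,p\rangle,\quad E=f(x)-m(x),\quad W=\frac Et+\frac{\|p\|^2}2 .$$

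One iteration queries $y=x-(g+\mu p)/L$ and sets
$$g'=\nabla f(y),\qquad a'=\langle g'-p,p\rangle,\qquad Z=\|g'\|^2+2\mu a'.$$
To *mix with weight $\beta$* means to replace $m$ by $(1-\beta)m+\beta m_y$. There are three cases.

- **(A)** If $a'<-\eta$, keep $x$, mix with weight $\beta=\xi/\max\{G,\|g'-p\|\}$, and halve $\mu$.
- **(B)** If $a'\ge-\eta$ and $Z\ge G^2/4$, move to $y$.
- **(C)** If $a'\ge-\eta$ and $Z<G^2/4$, move to $y$, mix with weight $\beta=(\mu+1)/(Lt)$, and replace $\mu$ by $\min\{2\mu,M\}$.

A *full step* is a step of type (C) that begins with $\mu=M$.

**Lemma 5.** Suppose a run starts with $\mu=1$, $\|g\|^2\le G^2/3$ and $W\le\gamma^2/2$, where $\gamma\le G/4$.

1. $W$ never increases, and each step changes $p$ by at most $G/(64M)$. After a step of type (C), $\|g\|^2\le G^2/3$.
2. Completing $k$ full steps takes at most $k+O(M^2\gamma^2/u^2+M)$ iterations.
3. For $\tau>0$, at most $128M/\tau$ full steps end with $E/t>\tau\gamma^2$.
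4. Every move satisfies
$$f(y)\le f(x)-\frac\mu L\|p\|^2+\frac{u^2}L,\tag{2}$$
$$\|y-x^*\|^2\le\|x-x^*\|^2-\frac{2\mu}L(f(x)-f^*)+O\Bigl(\frac{M^3\gamma^2+u^2}{L^2}\Bigr).\tag{3}$$

*Proof.* We prove claim 1 by induction, together with the invariant
$$\|g\|^2+2\mu\max\{a+2\eta,\eta\}\le G^2.\tag{4}$$
It holds initially because $a\le\|g\|^2/4$. The induction hypothesis gives $\|g\|\le G$, $\mu a\le G^2/2$ and $\|p\|\le G/4$. A superscript $+$ denotes the value after the step.

Let $B=f(x)-m_y(x)$ and $\delta=\|g'-g\|$. Convexity gives $B\le\langle g'-g,y-x\rangle$, that is,
$$LB\le-\langle g'-g,g\rangle-\mu(a'-a).\tag{5}$$
Thus $LB\le G\delta+G^2/2-\mu a'$. Lemma 3(b) with $b=2G$ gives $LB\ge2G\delta-2G^2$. Hence
$$G\delta\le\tfrac52G^2-\mu a',\qquad LB\le3G^2-2\mu a'.\tag{6}$$

We will also use the following fact. If $\|v\|\le G$, $\|p\|,\|p^+\|\le G/4$ and $\|p^+-p\|\le G/(64M)$, then
$$\langle v-p^+,p^+\rangle-\langle v-p,p\rangle=\langle v-p-p^+,p^+-p\rangle\le\eta.\tag{7}$$

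*Case (A).* Here $G^2\le32M|a'|$. By (6),
$$\max\{G,\|g'-p\|\}\le \delta+2G\le\frac{145M|a'|}G,\qquad \frac Bt\le\frac{98|a'|}{256M}\le\frac{|a'|}4 .$$
So $\beta|a'|\ge\xi^2$, while $\|p^+-p\|\le\xi$. Therefore
$$W^+-W=\beta\frac{B-E}t+\beta a'+\tfrac12\|p^+-p\|^2\le-\xi^2/4 .$$
By (7), the maximum in (4) at most doubles. Since $\mu$ is halved, (4) is preserved.

*Estimates common to (B) and (C).* Here $-\mu a'\le G^2/32$, so $\delta\le3G$ by (6). Lemma 3(b) with $b=\delta$ gives $LB\ge \delta^2/2$. Substituting this in (5) yields
$$Z\le\|g\|^2+2\mu a.\tag{8}$$
Substituting it in $f(y)=f(x)-B+\langle g',y-x\rangle$ yields
$$f(y)\le f(x)-\frac{\|g\|^2+\|g'\|^2}{2L}-\frac\mu L(\|p\|^2+a'),$$
which implies (2). The same computation for $f-m$ gives
$$E':=f(y)-m(y)\le E-\frac{\|g'-p\|^2}{2L}-\frac{(\mu+1)a'}L=E-\frac{Z-\|p\|^2}{2L}.\tag{9}$$

*Case (B).* Since $a'+2\eta\ge\eta$, (8) preserves (4). By (9), $W$ decreases by at least $3G^2/(32Lt)\ge\xi^2/4$.

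*Case (C).* We have $E^+=(1-\beta)E'$ and $\beta^2\le1/(Lt)$. By (9),
$$W^+=\frac{(1-\beta)E'}t+\frac{\|p\|^2}2+\beta a'+\frac{\beta^2}2\|g'-p\|^2\le W-\beta\frac{E^+}t.\tag{10}$$
Also $\|g'\|^2=Z-2\mu a'\le G^2/3$ and $\|p^+-p\|\le2G\beta\le G/(64M)$. By (7), the new left side of (4) is at most
$$\|g'\|^2+4\mu(a'+3\eta)\le2Z+12M\eta\le G^2 .$$
This completes the induction.

There are at most $2\gamma^2/\xi^2$ steps of types (A) and (B). The nonnegative integer $\lceil\log_2(M/\mu)\rceil$ rises by one at each step (A) and falls by one at each non-full step (C). This proves claim 2.

Claim 3 follows from (10), since $\beta\ge1/(256M)$ at a full step.

For (3), expand the square and use $\langle g,x-x^*\rangle\ge0$, $\langle p,x-x^*\rangle\ge f(x)-f^*-E$ and $E\le t\gamma^2/2$. ∎

### 4.2 Halving the gradient

**Lemma 6.** Given $s>0$ and $x$ with $\|\nabla f(x)\|\le s/32$, a deterministic procedure returns an integer $n\ge1$ and a point $x'$ after $O(n)$ calls. They satisfy $\|\nabla f(x')\|\le s/64$ and
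$$f(x')\le f(x)-c\,sD(s,n)+C\,s\,r(s),$$
$$\|x'-x^*\|^2\le\|x-x^*\|^2-c\,D(s,n)^2+C\,r(s)^2 .$$

*Proof.* Put $\gamma=s/32$ and $\omega=10^{-6}$. Let $K$ be a large even absolute constant. The implied constants below do not depend on $K$ until it is fixed at the end.

*Phases.* Start with $m=m_x$. For $n=1,2,4,\dots$, let $u$ be the largest maximizer of $r$ on $[s,\sqrt ns]$, and put $M=K\sqrt n\,u/s$. Phase $n$ continues from the current $(x,m)$, resets $\mu=1$, and runs for $k=K^2n$ full steps. It *succeeds* if it ends with $W\le\omega\gamma^2$. We stop at the first success.

Both $u$ and $t=256K^2n\,u\,r(u)/s^2$ are nondecreasing in $n$. So $W$ does not increase between phases, and Lemma 5 applies to each phase. The parameters satisfy
$$\frac{M^2s^2}{u^2}=k,\qquad M\le\frac kK,\qquad u^2\le\frac{Ms^2}K,\qquad T_n:=\frac{kMs}L=K^3D(s,n).$$
Hence phase $n$ takes $O(k)$ iterations. Over $O(k)$ iterations, the error terms in (2) and (3) sum respectively to
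$$O(sT_n/K)\qquad\text{and}\qquad O(T_n^2/K).\tag{11}$$

*A failed phase makes progress.* In a failed phase, $W>\omega\gamma^2$ throughout. By Lemma 5(3), at most $256M/\omega\le k/2$ full steps end with $E/t>\omega\gamma^2/2$. Call the other full steps *good*.

A good step ends with $\|p\|\ge\sqrt\omega\gamma$. Since $G/(64M)\le\gamma/(16K)$, it begins with $\|p\|\ge\sqrt\omega\gamma/2$. Its negative term in (2) therefore has size at least $c\,sT_n/k$. For large $K$, (11) shows that the phase decreases $f$ by at least $c\,sT_n$.

The same argument applies to the part of the phase that starts at any of the first $k/4$ good steps. So $f(x)-f^*\ge c\,sT_n$ before each of these steps. By (3) and (11), the phase decreases $\|x-x^*\|^2$ by at least $cT_n^2$.

Since $T_n\to\infty$ and $f$ is bounded below, some phase succeeds. Let $n$ be its index.

*Braking.* We now convert a small $W$ into a small gradient, in the spirit of accumulative regularization [11]. Keep $u$, and put $M_i=2^{-i}M$ and $t_i=256M_i^2/L$. For $i=0,1,\dots$, as long as $M_i\ge4$, perform a run with parameters $(u,M_i)$ until a full step ends with
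$$E/t_i\le\omega(3/4)^i\gamma^2 .$$
Passing from $t_i$ to $t_{i+1}$ increases $W$ by $3E/t_i$. Hence $W\le13\omega\gamma^2$ throughout, and Lemma 5 applies to every run.

By claims 2 and 3 of that lemma, run $i$ takes $O(4^{-i}k+(2/3)^iM)$ iterations. The total is $O(k)$, so (11) also bounds the errors of braking.

At the end, $W\le13\omega\gamma^2$ for a value $t<4096/L$. Lemma 3(b) with $b=\|g-p\|$ gives
$$\|g\|\le\|p\|+\sqrt{2LE}\le65\sqrt{26\omega}\,\gamma\le\gamma/2 .$$

*Conclusion.* If $n\ge2$, then phase $n/2$ failed and $T_{n/2}\ge T_n/4$. Fix $K$ so large that its progress is at least twice the errors (11) of the last phase and of braking. If $n=1$, then $D(s,1)=r(s)$, and the errors are $O(s\,r(s))$ and $O(r(s)^2)$. ∎

### 4.3 The warm start

**Lemma 7.** For an integer $N\ge1$, let
$$S=\sup\{s\le\Gamma:\ \sqrt N\rho(s)\le R,\ \sqrt N\vartheta(s)\le\Delta\}.$$
With $O(N)$ calls and probability at least $2/3$, one can find $w$ with
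$$\|\nabla f(w)\|\le2S,\qquad\|w-x^*\|\le3R,\qquad f(w)-f^*\le9\Delta .$$

*Proof.* If $\|\nabla f(0)\|\le S$, return $0$. Otherwise $S<\Gamma$, and one of the two constraints is tight at $S$.

We use the standard fact about normalized steps [12]: if $v\ne0$ and $\langle v,w-z\rangle\ge h\|v\|$, then the step $w\mapsto w-hv/\|v\|$ decreases $\|w-z\|^2$ by at least $h^2$. Start at $w=0$, and write $g=\nabla f(w)$.

*Case $\sqrt N\rho(S)=R$.* Take $v=g$ and $h=\rho(S)/2$. Stop when both $\|g\|\le2S$ and $f(w)\le f(0)+\Delta$ hold. Convexity and Lemma 3(a), applied at $x^*+\rho(S)g/\|g\|$, give
$$\langle g,w-x^*\rangle\ge\rho(S)\|g\|+f(w)-f^*-\vartheta(S).$$
Since $\vartheta(S)\le\min\{\Delta,S\rho(S)\}$, the right side is at least $h\|g\|$ until we stop. So the distance to $x^*$ decreases, and there are at most $R^2/h^2=4N$ steps.

*Case $\sqrt N\vartheta(S)=\Delta$.* Let $z_\sigma$ minimize $f+\frac\sigma2\|\cdot\|$. Then
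$$\|\nabla f(z_\sigma)\|\le\sigma/2,\qquad\|z_\sigma\|\le R,\qquad\sigma\|z_\sigma\|\le2\Delta .$$
The optimal value is concave in $\sigma$, lies in $[f^*,f(0)]$, and has derivative $\|z_\sigma\|/2$ almost everywhere. Hence $\int_0^S\|z_\sigma\|\,d\sigma\le2\Delta$.

Draw $\sigma\in(0,S)$ with density $r(\sigma)/\vartheta(S)$. By Markov's inequality, $\|z_\sigma\|\le6\sqrt N\,r(\sigma)$ with probability at least $2/3$.

Take $v=g+\frac\sigma2w/\|w\|$ (with $v=g$ at $w=0$) and $h=r(\sigma)/4$. Stop when $\|g\|\le2\sigma$. Until then, monotonicity of the subdifferential of the norm and Lemma 3(b) at $z=z_\sigma$ give
$$\langle v,w-z\rangle\ge\langle g-\nabla f(z),w-z\rangle\ge f(z)-m_w(z)\ge\frac{r(\sigma)}2\Bigl(\|g\|-\frac{3\sigma}4\Bigr)\ge h\|v\| .$$
So there are at most $16\|z_\sigma\|^2/r(\sigma)^2\le576N$ steps. The output satisfies $\|w\|\le2\|z_\sigma\|$ and $f(w)\le f(0)+2\sigma\|w\|\le f(0)+8\Delta$. ∎

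The second case cannot occur if $\Delta=\infty$. Under the $\kappa$-condition of Theorem 1, choose instead the $\sigma\le S$ that maximizes $\sigma r(\sigma)$. Then $\|z_\sigma\|/r(\sigma)\le2\kappa\sqrt N$, with no randomization.

### 4.4 Proof of the upper bound in Theorem 1

Apply Lemma 7 with an $N$ chosen below. If $\nabla f(w)=0$, we are done. Otherwise put $s_1=32\|\nabla f(w)\|$, so that
$$s_1\le64\Gamma,\qquad\sqrt N\rho(s_1)\le64R,\qquad\sqrt N\vartheta(s_1)\le64^2\Delta .$$
Apply Lemma 6 successively at the scales $s_j=2^{1-j}s_1$, obtaining integers $n_j$. Sum its inequalities and use (1). This shows that all returned points lie within $C_1R$ of $x^*$, for an absolute $C_1$, and that
$$\sum_jD(s_j,n_j)^2\le CR^2,\qquad\sum_js_jD(s_j,n_j)\le C\Delta .$$
Stop before the first scale with $s_j\le\varepsilon/(C_1R)$. By convexity, the current point is then $\varepsilon$-optimal.

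Suppose that $\sum_jn_j\ge N$. Truncating the list to total size $N$ gives a profile which shows
$$N\le\mathcal N(AR,A\Delta,64\Gamma,\varepsilon)\le C_A\bigl(1+\mathcal N(R,\Delta,64A\Gamma,\varepsilon)\bigr).$$
Here $A$ is absolute, and the second inequality is Lemma 4. Choose $N$ to be the least integer above the right side. Then $\sum_jn_j<N$, and the method uses $O(N)$ calls. ∎

## 5. The lower bound

We build a chain in the tradition of Nemirovski and Yudin [13]. As in [5], it is the conjugate of a strongly convex function on a polytope, and it is regularized at many scales. The two regularizers below work for every $\ell$ and lose only constant factors.

### 5.1 A filtered entropy

**Lemma 8.** On $\{\lambda\in\mathbb R^n_+:\sum_i\lambda_i\le1\}$ there is a smooth function $\Omega_n\ge0$ with $\Omega_n(0)=0$ and
$$0\le\partial_i\Omega_n\le\tfrac32n,\qquad\partial_i\Omega_n-\partial_{i+1}\Omega_n\le\tfrac32,\qquad\nabla^2\Omega_n\succeq\frac{4/9}{n^{-1/2}+2\|\lambda\|}\,I .$$

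*Proof.* Put $\nu=n^{-1/2}$. For every $k\ge1$, let $(\mathcal K\lambda)_k=\sum_{i\le\min\{k,n\}}2^{i-k}\lambda_i$ and $q_k=\nu+(\mathcal K\lambda)_k$. Define
$$\Omega_n(\lambda)=\sum_{k\ge1}\bigl(q_k\log(q_k/\nu)-q_k+\nu\bigr).$$
The series and its derivatives converge geometrically, and
$$\partial_i\Omega_n=\sum_{k\ge0}2^{-k}\log(q_{i+k}/\nu).$$
The first claim follows from $1\le q_k/\nu\le1+\sqrt n\le2^n$. The second follows from $q_k\le2q_{k+1}$ and $2\log2<3/2$.

Finally, $\nabla^2\Omega_n[v,v]=\sum_k(\mathcal Kv)_k^2/q_k$, and $q_k\le\nu+2\|\lambda\|$. Since $v_k=(\mathcal Kv)_k-\frac12(\mathcal Kv)_{k-1}$, we have $\|\mathcal Kv\|\ge\frac23\|v\|$. ∎

### 5.2 The chain

**Lemma 9.** Let $\pi$ be a profile of size $N$ with $n_1=1$. There are $\zeta>0$ and a convex, Lipschitz, $C^\infty$ function $F$ on $\mathbb R^N$ with the following properties.

1. $\|\nabla^2F\|\le\frac12\ell(\|\nabla F\|)$.
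2. For each $k\le N$, on the set where $|x_i|<\zeta$ for all $i\ge k$, $F$ depends only on $x_1,\dots,x_k$.
3. $F(x)\ge F^*+2\varepsilon$ whenever $|x_N|<\zeta$.
4. $\|\nabla F(0)\|=8s_1$ and $F(0)-F^*\le2\varepsilon+C\mathsf V(\pi)$. Some minimizer has norm at most $C(\mathsf R(\pi)+\varepsilon/s_J)$.

*Proof.* **Construction.** Split $\{1,\dots,N\}$ into consecutive blocks of sizes $n_1,\dots,n_J$. For $i$ in block $j$, put
$$G_i=8\sqrt{n_j}\,s_j,\qquad w_j=432\,s_jD_j/n_j .$$
Write $\lambda_i=p_i/G_i$ and $\lambda_{N+1}=1-\sum_{i\le N}\lambda_i$. Let $P$ be the simplex of all $p\in\mathbb R^N$ with $\lambda_1,\dots,\lambda_{N+1}\ge0$.

Define offsets $b_i$ starting from $b_{N+1}=0$. For $i$ in block $j$, let $b_i-b_{i+1}$ be $2w_j$ if $i$ is not last in its block, and $2n_jw_j$ if it is. For $i=N$, add $2\varepsilon$ to this difference.

For $\sigma\in\{s_1/2,s_1/4,\dots\}$, let $H_\sigma$ be the set of indices in blocks with $s_j>\sigma$. Put
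$$h_\sigma(z)=\tfrac12(2\sigma-z)_+^2-2\sigma^2,$$
$$\Psi_\sigma(p)=\frac1{\ell(\sigma)}\Bigl[\sum_{i\in H_\sigma}h_\sigma(p_i)+8\sqrt N\sigma^2\Bigl(1-\sum_{i\in H_\sigma}\lambda_i\Bigr)\Bigr]_+ .$$
For $z\ge0$ we have $-2\sigma z\le h_\sigma(z)\le0$. On $P$, the function $\Psi_\sigma$ is convex and satisfies $0\le\Psi_\sigma\le\Psi_\sigma(0)=8\sqrt N\sigma r(\sigma)$. By (1), $\sum_\sigma\Psi_\sigma$ converges uniformly. Separation of the scales gives
$$\Bigl(\sum_{i\in H_\sigma}G_i^{-2}\Bigr)^{1/2}\le\frac1{4\sigma}.\tag{12}$$

With $\lambda^{(j)}$ denoting the coordinates of block $j$, define
$$\Phi(p)=-\sum_ib_i\lambda_i+\sum_jw_j\Omega_{n_j}(\lambda^{(j)})+\sum_\sigma\Psi_\sigma(p),\qquad F(x)=\max_{p\in P}\{\langle p,x\rangle-\Phi(p)\}.$$

**Smoothness.** We claim that, for every $u>0$, $\Phi$ is $1/\ell(u)$-strongly convex on $P_u=P\cap\{\|p\|\le u\}$. All terms of $\Phi$ are convex, so it suffices to supply this modulus to each block of coordinates.

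First take a block with $s_j\le u$. Let $G$ be its value of $G_i$, and put $v=\min\{u,\sqrt{n_j}s_j\}$. Then $s_j\le v$, $\|p^{(j)}\|\le8v$ and $w_j\ge54G\,r(v)$. By Lemma 8, the Hessian of $w_j\Omega_{n_j}$ in the variables $p^{(j)}$ is at least
$$\frac{(4/9)\,w_j}{G\,(8s_j+2\|p^{(j)}\|)}\ge\frac{r(v)}v\ge\frac1{\ell(u)} .$$

If some block has $s_j>u$, choose the level $\sigma$ with $\sigma\le u<2\sigma$. All such blocks lie in $H_\sigma$. On $P_u$, (12) gives $\sum_{H_\sigma}\lambda_i\le\frac12$, and $\sum_{H_\sigma}h_\sigma(p_i)\ge-4\sqrt N\sigma^2$. So the bracket in $\Psi_\sigma$ is nonnegative there, and $h_\sigma''(p_i)=1$. Thus $\Psi_\sigma$ has modulus $1/\ell(\sigma)\ge1/\ell(u)$ in the coordinates $H_\sigma$. This proves the claim.

It follows that the maximizer $p=\nabla F(x)$ is unique, and that
$$\|\nabla F(x)-\nabla F(y)\|\le\ell\bigl(\max\{\|\nabla F(x)\|,\|\nabla F(y)\|\}\bigr)\|x-y\|.\tag{13}$$

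**Chain property.** Suppose that $|x_i|<\zeta$ for all $i\ge k$. Given $p\in P$, move all the mass $\lambda_{k+1},\dots,\lambda_{N+1}$ to coordinate $k$.

No $\Psi_\sigma$ increases. If $k\notin H_\sigma$, it is unchanged. If $k\in H_\sigma$, all the mass now lies in $H_\sigma$, so its new value is zero.

The entropy terms of later blocks drop to zero, and those of earlier blocks are unchanged. By Lemma 8 and the choice of offsets, the entropy term of the block containing $k$ increases by at most $\frac34\sum_{i>k}\lambda_i(b_k-b_i)$. Hence $\langle p,x\rangle-\Phi(p)$ increases by at least
$$\sum_{i=k+1}^{N+1}\lambda_i\Bigl(\tfrac14(b_k-b_i)-2\zeta\max_lG_l\Bigr).$$
For small $\zeta$, this is positive unless no mass was moved. The maximizer therefore has $\lambda_i=0$ for all $i>k$, which proves property 2. Taking $k=1$ also shows that $F$ is affine near $0$, with gradient $8s_1e_1$, and that $F(0)\le b_1$.

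**Minimum and gap.** We have $F\ge-\Phi(0)$, with equality at every $x^*\in\partial\Phi(0)$. By (1), $\Phi(0)\le24\sqrt N\vartheta(s_1)$. For $i$ in block $j$,
$$b_i\le2\varepsilon+C\sum_{j'\ge j}s_{j'}D_{j'} .$$
This proves the gap bound in property 4.

By (12), each $\Psi_\sigma$ has a subgradient at $0$ of norm at most $4\sqrt N\,r(\sigma)$. The entropy terms have the subgradient $0$ there. Therefore some minimizer satisfies
$$\|x^*\|\le8\sqrt N\rho(s_1)+C\Bigl(\sum_j\Bigl(\frac\varepsilon{s_j}+\sum_{j'\ge j}2^{j-j'}D_{j'}\Bigr)^2\Bigr)^{1/2}\le C\Bigl(\mathsf R(\pi)+\frac\varepsilon{s_J}\Bigr),$$
where the last step is Young's convolution inequality.

Testing $p=G_Ne_N$ gives $F(x)-F^*\ge G_Nx_N+2\varepsilon+\frac12n_Jw_J$. This proves property 3 for small $\zeta$.

**Mollification.** Carry out the construction with $\ell/4$ in place of $\ell$, which multiplies $\mathsf R$ and $\mathsf V$ by $4$. Convolve $F$ with a smooth even probability density supported in a ball of small radius $\tau$.

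Property 1 follows from (13), since $\nabla F$ is bounded and Lipschitz, $\ell$ is continuous, and $\ell(0)>0$. Because $\nabla F\ge0$, every point coordinatewise below $x^*$ minimizes $F$. So the convolution has the same minimum, attained at $x^*-\tau\mathbf 1$. Properties 2–4 persist with $\zeta/2$ in place of $\zeta$. ∎

### 5.3 Proof of the lower bound in Theorem 1

Let $A$ be a large absolute constant. By Lemma 4, it suffices to prove
$$\operatorname{Comp}(R,\Delta,\Gamma,\varepsilon)\ge\mathcal N(R/A,\Delta/A,\Gamma/16,\varepsilon).$$
Assume that the right side is positive, and take a profile attaining it. Prepend the block $(2s_1,1)$, which changes $\mathsf R$ and $\mathsf V$ by absolute factors. Let $N$ be the new size.

Since $\Delta\ge4\varepsilon$ and $A$ is large, Lemma 9 gives a function $F$ that obeys the bounds $R$, $\Delta$ and $\Gamma$. Normalize $F(0)=0$, and let $G_*$ be a Lipschitz constant of $F$. For $U\in\mathbb R^{d\times N}$ with orthonormal columns $U_i$, put $\phi(x)=F(U^Tx)$.

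**Making distant queries useless.** Fix a smooth convex $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi'=1$ on $[2,\infty)$. For $H\ge2G_*$ and $T>2HR$, define
$$f_U(x)=\phi(x)+T\chi\bigl((H\|x\|-\phi(x))/T\bigr).$$
This is a convex nondecreasing function of the pair $(\phi(x),H\|x\|)$, so it is convex. It is at least $\phi$, and equals $\phi$ for $\|x\|\le T/(2H)$. For $\|x\|\ge R':=4T/H$, it is positive and independent of $U$.

For $\|x\|\ge T/(2H)$, write $\nabla f_U=(1-\theta)\nabla\phi+\theta Hx/\|x\|$ with $\theta\in[0,1]$. Since $\phi$ has a minimizer of norm at most $R$, we have $\langle\nabla\phi(x),x\rangle\ge-G_*R$. Minimizing over $\theta$, and differentiating once more, we get
$$\|\nabla f_U\|^2\ge\frac{\|\nabla\phi\|^2}{1+G_*^2/H^2}-O(1/T),\qquad\|\nabla^2f_U\|\le\tfrac12\ell(\|\nabla\phi\|)+O(1/T).$$
These two implied constants depend on $H$, $G_*$ and $R$, but not on $d$ or $U$.

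Choose $H$ large, and then $T$ large. Since $\ell$ is uniformly continuous on $[0,G_*]$ and $\ell(0)>0$, the function $f_U$ is then $\ell$-smooth. It therefore belongs to our class.

**Random rotation.** We use the standard argument of [14]. Draw $U$ uniformly. Fix the random seed of an algorithm that makes $N-1$ queries $z_1,\dots,z_{N-1}$ and outputs $z_N$.

Simulate the algorithm, answering query $k$ as if the columns $U_{k+1},\dots,U_N$ were zero. In this simulation, $z_k$ depends only on $U_1,\dots,U_{k-1}$. Given these columns, each $U_i$ with $i\ge k$ is uniform on the unit sphere of their orthogonal complement.

By Chebyshev's inequality and a union bound, the following holds with probability at least $1-N^2R'^2/(\zeta^2(d-N))$. For every $k$, either $\|z_k\|>R'$, or $|\langle U_i,z_k\rangle|<\zeta$ for all $i\ge k$.

On this event, property 2 shows that the simulation coincides with the true run on $f_U$. Property 3 shows that the output has gap at least $2\varepsilon$; if $\|z_N\|>R'$, use $f_U(z_N)>0=f_U(0)$.

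Now let $d\to\infty$ and average over the seed. For some $U$, the success probability is arbitrarily small. Thus $\operatorname{Comp}\ge N$. ∎

## 6. Proof of Corollary 2

Constants now depend on $\alpha$. Rescale $x$ and $f$ so that $L_0=L_1=1$. Then $R=\bar R$, $\Delta=\bar\Delta$ and $r(u)\asymp\min\{u,u^{1-\alpha}\}$. The $\kappa$-condition of Theorem 1 holds for $\alpha\ne2$.

For upper bounds, we estimate the size of a feasible profile. For lower bounds, Lemma 4 shows that it suffices to exhibit a profile with $\mathsf R\lesssim R$, $\mathsf V\lesssim\Delta$ and $s_J\ge\varepsilon/R$. We may round block sizes and ignore terms smaller than $1$. The lower bounds for $\Delta=\infty$ follow by letting $\Delta$ grow. Since $\mathsf V\le3s_1\mathsf R$, the constraint on $\mathsf V$ is automatic when $s_1\lesssim\Delta/R$.

**Blocks with $\sqrt{n_j}s_j\le1$.** Here $D_j\asymp n_j^2s_j$, so $n_j\lesssim\sqrt{R/s_j}$. These sizes sum to $O(Q)$. The single block $(\varepsilon/R,Q)$ attains this order. From now on we consider only the other blocks.

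**The case $\alpha<1$.** Here $D_j\asymp n_j^{2-\alpha/2}s_j^{1-\alpha}$, so $n_j\lesssim(Rs_j^{\alpha-1})^{2/(4-\alpha)}$. These sizes sum to $O(X)$. The block $(\varepsilon/R,X)$ attains this order, because $\rho(s)\lesssim s^{1-\alpha}$.

**Middle blocks for $\alpha\ge1$.** For $\alpha=1$, call all remaining blocks *middle*. For $\alpha>1$, call those with $s_j\le1$ middle. In both cases $D_j\asymp n_j^{3/2}$. Let $\Lambda$ be the logarithm that appears in $X$ if $\alpha=1$, and in $Y$ if $\alpha>1$.

By Hölder's inequality, any $J'$ middle blocks have total size $O((RJ')^{2/3})$. Only $O(\Lambda)$ of them have $s_j\le\Delta/R$. The others satisfy $n_j\lesssim(\Delta/s_j)^{2/3}$ and contribute $O(R^{2/3})$. So the total size $N'$ of the middle blocks is $O((R\Lambda)^{2/3})$.

For $\alpha=1$ we also have $s_j\ge n_j^{-1/2}\gtrsim R^{-1/3}$ and $\log(1+s_1)=\rho(s_1)\le R/\sqrt{N'}$. There are therefore $O(\log(2+R)+R/\sqrt{N'})$ middle blocks, and Hölder's bound gives $N'\lesssim1+R$.

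Conversely, let $R\ge1$. Take $J$ consecutive dyadic scales, the lowest being $\varepsilon/R$, each with size $(R^2/J)^{1/3}$. The total size is $(RJ)^{2/3}$, and $\sum_jD_j^2\lesssim R^2$.

- For $\alpha=1$, take $J=\lceil\min\{\Lambda,\sqrt R\}\rceil$. Since $\varepsilon\le R^2$, we have $\rho(s_1)\lesssim\sqrt R$.
- For $\alpha>1$, take $J=\lceil\min\{\Lambda,R^2\}\rceil$. Here $\rho(s_1)\lesssim1$.

In both cases $\mathsf R\lesssim R$ and $s_1\lesssim\Delta/R$. This settles $\alpha=1$. For $\alpha>1$ it gives the term $Y$, unless $R<1$ or $\Lambda>R^2$. In those two cases, $\Lambda\le\log(2+Q^2/R)$ implies $Y\lesssim Q$.

**High blocks for $\alpha>1$.** These have $s_j>1$ and $D_j\asymp n_j^{3/2}s_j^{1-\alpha}$. Let $N''$ be their total size. If there are any, then $\rho(s_1)\asymp1$, so $N''\lesssim R^2$.

- *If $\alpha<2$,* then $n_j\lesssim\min\{Rs_j^{\alpha-1},\Delta s_j^{\alpha-2}\}^{2/3}$. These sizes sum to $O((R^{2-\alpha}\Delta^{\alpha-1})^{2/3})$. One block at scale $\Delta/R$ attains the minimum of this bound and $R^2$.

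- *If $\alpha>2$,* then $\vartheta(s_1)\asymp1$, so $N''\lesssim\Delta^2$. One block of size $\min\{R^2,\Delta^2\}$ at a sufficiently large scale attains this.

- *If $\alpha=2$,* suppose there are $J''$ high blocks. From $\sum_jn_j^{3/2}\lesssim\Delta$ we get $N''\lesssim\Delta^{2/3}J''^{1/3}$. From $\vartheta(s_1)\asymp\log(2s_1)\gtrsim J''$ we get $J''\lesssim\Delta/\sqrt{N''}$. Together these give $N''\lesssim\Delta^{6/7}$.

  Conversely, let $n^3=\min\{R^2,\Delta^{6/7}\}$. Take $n^2$ consecutive dyadic scales, the lowest being $\max\{1,\varepsilon/R\}$, each with size $n$. Then $\mathsf R^2\lesssim n^3\le R^2$ and $\mathsf V\lesssim n^{3/2}(n^2+\varepsilon/R)\lesssim\Delta$. ∎
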